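\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[Fourier-Mukai transforms to moduli spaces of any dimension]
{Stable bundles on K3 surfaces and their Fourier-Mukai transforms on moduli spaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any positive-dimensional moduli space of $\mu$-stable bundles on a polarized complex K3 surface. We show that the Fourier-Mukai transform of a $\mu$-stable bundle of relative degree zero either vanishes or is $\mu$-stable on the Donaldson-Uhlenbeck compactification of $M$, and that a nonzero transform determines the bundle. The space $M$ need not be two-dimensional, compact or fine, its Mukai vector need not be primitive, and the polarization need not be generic.
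\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A sheaf $\mathcal Q$ on a product $X\times M$, with projections $\pi$ and $\hat\pi$, defines an integral functor $F\mapsto R\hat\pi_*(\pi^*F\otimes\mathcal Q)$ \cite{Mu}. A basic question is whether this functor respects stability. We study it when $X$ is a complex K3 surface with an ample class $H$, the space $M=M_H$ parametrizes the $\mu$-stable bundles $E$ on $X$ with a given Mukai vector $v$, and $\mathcal Q$ is the universal bundle.

Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH} considered the case where $M$ is a fine, compact moduli space of dimension two, so that it is again a K3 surface. They proved that polystable IT$_1$ bundles of degree zero have polystable transforms and that, on the surfaces they call reflexive, stable bundles have stable transforms. Huybrechts \cite{Hu} obtained the latter result for every fine moduli space $M$ which is a K3 surface. For further results with a two-dimensional target see \cite{YL,Y3,Y4}. Yoshioka \cite{Y2} showed that the condition on the degree cannot be omitted. The known proofs of stability rest on the invertibility of the transform.

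When $\dim M>2$ the transform is not invertible, and $M$ is in general not compact. It is still true that instantons on $X$ are carried to quaternionic instantons on $M$ \cite{BBH2,BJ}. However, that construction does not control the new connection near the boundary of $M$, nor does it say whether the connection is irreducible. Stability has been proved for certain transforms on Hilbert schemes of points by Stapleton \cite{St}, Reede and Zhang \cite{RZ}, and Reede \cite{Re}. Homomorphisms between transforms were computed for Hilbert schemes by Addington \cite{Ad}, and for smooth projective moduli spaces satisfying an additional condition by Markman and Mehrotra \cite{MM}.

In this paper we assume only that $M$ is nonempty and of dimension $2m=v^2+2>0$. We say that a bundle $F$ on $X$ has \emph{relative degree zero} if $E\otimes F$ has degree zero for $E\in M$, and we put
\[
\wh F=R^1\hat\pi_*(\pi^*F\otimes\mathcal Q).
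\]
Degrees on $M$ are measured by the natural ample class $\wh H$ of its Donaldson-Uhlenbeck compactification. Our first result comes from an estimate for the instanton metric near the boundary.

\begin{theorem}\label{t1}
If $F$ is a $\mu$-polystable bundle of relative degree zero, then $\wh F$ is $\mu$-polystable.
\end{theorem}

The second result takes the place of the inversion theorem. We prove it by passing to a complex structure in which $X$ is elliptic.

\begin{theorem}\label{t2}
Let $F$, $F'$ be $\mu$-stable bundles of relative degree zero with nonzero transforms. Then the natural map $\Hom(F,F')\to\Hom(\wh F,\wh F')$ is an isomorphism.
\end{theorem}

Together they give the main result.

\begin{theorem}\label{t3}
Let $F$ be a $\mu$-stable bundle of relative degree zero, with $\chi(E\otimes F)\neq0$ for $E\in M$. Then $\wh F$ is $\mu$-stable, and it determines $F$ up to isomorphism.
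\end{theorem}

Some conventions are needed. The Mukai pairing is $(\ ,\ )=-\chi$, and we write $p(u)=u^2/2+1$. The bundles in $M$ have rank $r$ and first Chern class $rB$. We normalize local universal families so that their determinant is pulled back from $X$. They then glue up to $r$th roots of unity, and $\mathcal Q$, $\wh F$ and their subsheaves are understood to be twisted accordingly. For a fine moduli space the normalization affects neither stability nor homomorphisms.

Let $F$ be polystable of relative degree zero. Then $H^0(E\otimes F)=H^2(E\otimes F)=0$ unless $E^*$ is a summand of $F$. We tacitly remove these finitely many points from $M$, so that $\wh F$ is locally free of rank $-\chi(E\otimes F)$. We shall see that the normalized compactification $\overline M$ has boundary of codimension at least two. For a twisted sheaf $G$ as above, the line bundle $(\det G)^{\otimes r}$ is untwisted and defines a Weil divisor class on $\overline M$. We set
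\[
\deg G=\tfrac1r\,c_1\big((\det G)^{\otimes r}\big)\cdot\wh H^{2m-1}.
\]

\section{Fourier-Mukai transform to an arbitrary moduli space}

\subsection{Quaternionic instantons}
Give $X$ the hyperk\"ahler metric whose K\"ahler forms $\omega_I,\omega_J,\omega_K$ satisfy $[\omega_I]=H$. The Hitchin-Kobayashi correspondence identifies $M$ with a moduli space of irreducible unitary connections. Their curvature is the sum of a fixed scalar harmonic form, representing $B$, and a trace-free anti-selfdual form. The $L^2$ metric of $M$ is hyperk\"ahler. Up to a common constant, its K\"ahler forms $\Omega=\Omega_I,\Omega_J,\Omega_K$ are the fibre integrals of $\operatorname{tr}(R_0^2)\wedge\omega_I$, etc., where $R_0$ is the trace-free curvature of the universal connection.

If $F$ is polystable of relative degree zero, the connection on $E\otimes F$ is anti-selfdual and $H^1(E\otimes F)$ is its space of harmonic spinors. Thus $\wh F$ has an $L^2$ metric and an index connection, and these do not depend on the complex structure. We use the following known result \cite{BBH2}, \cite[Theorems 2 and 4]{BJ}, whose proof is local on $M$.

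\begin{proposition}\label{inst}
In every complex structure compatible with the hyperk\"ahler metric, the index connection is the Chern connection of $R^1\hat\pi_*(\pi^*F\otimes\mathcal Q)$. Its curvature $R$ is therefore of type $(1,1)$ in all these structures, and $R\wedge\Omega^{2m-1}=0$. \qed
\end{proposition}

\subsection{The boundary of the moduli space}
Let $\cS$ be one of the following collections:
\begin{enumerate}
\item[(i)] the $\mu$-stable bundles on $X$ of slope $B\cdot H$, together with the objects $\cO_x[-1]$;
\item[(ii)] the stable one-dimensional sheaves with $\chi=0$ on a projective K3 surface.
\end{enumerate}
Between nonisomorphic members of $\cS$ only $\Ext^1$ can be nonzero, so their Mukai pairing is nonnegative. By the Hodge index theorem, their Mukai vectors lie in a nondegenerate space with exactly one positive direction.

\begin{lemma}\label{dim}
Let $E,E_1,\dots,E_l\in\cS$ have Mukai vectors $u,u_1,\dots,u_l$, with $l\ge2$ and $u=\sum u_i$. Then $\sum p(u_i)<p(u)$.
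\end{lemma}

\begin{proof}
We have $(u,u_i)\ge0$, and so $u^2\ge0$. Put $\nu_i=(u_i,u-u_i)$. Then $p(u)-\sum p(u_i)=\frac12\sum\nu_i+1-l$, so we must show that the even number $\sum\nu_i$ is at least $2l$.

If $u_i^2=-2$, then $\nu_i\ge2$.

If $u_i^2=0$, write $u_i$ as a positive multiple of a primitive vector $e$. After a small generic perturbation of the stability condition, the stable objects of class $e$ form a K3 surface, and their twisted universal family gives a derived equivalence \cite{BM}. These objects are iterated extensions of members of $\cS$. None has $E$ as a factor, because a nonempty sum of classes from $\cS$ is never zero. So the equivalence takes $E$ to a shifted twisted bundle of rank $(e,u)$. This rank is not $0$, and it is not $1$ because $E$ is not rigid. Hence $\nu_i\ge2$.

If $u_i^2>0$, all terms of $\nu_i=\sum_{j\ne i}(u_i,u_j)$ are nonnegative. Were $\nu_i=0$, the vector $w=u-u_i$ would have negative square, whereas $w^2=(w,u)\ge0$. So $\nu_i\ge1$. If also $u_j^2>0$ for some $j\neq i$, then $(u_i,u_j)\ge2$ by the Hodge index inequality.

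Thus all $\nu_i$ are at least $2$, except that one of them may equal $1$. Parity gives the claim.
\end{proof}

We recall the algebraic compactifications. Let $M^G$ be the Gieseker moduli space for a $v$-generic polarization close to $H$. It is an irreducible normal projective variety with symplectic singularities, and contains $M$ as an open set \cite{Y1,KLS}. The slant product with the discriminant of $\mathcal Q$ extends to a morphism of Hodge structures $H^2(X)\to H^2(M^G)$, $a\mapsto\wh a$, which satisfies the Fujiki relation \cite{Y1,PR}
\begin{equation}\label{fuj}
\wh a^{\,2m}=\text{const}\cdot(a^2)^m .
\end{equation}
The class $\wh H$ is semiample and defines a birational morphism onto a normal projective variety $\overline M$, which is an isomorphism over $M$. Two sheaves with the same image have the same double dual of the Jordan-H\"older graded sheaf and the same associated zero-cycle, and these data determine the image up to finite ambiguity \cite{Li}, \cite[\S8.2]{HL}. Lemma \ref{dim} therefore gives
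\begin{equation}\label{codim}
\dim(\overline M\setminus M)\le 2m-2 .
\end{equation}
In particular, holomorphic sections of algebraic bundles on $M$ are algebraic, by reflexive extension to $\overline M$ and GAGA.

Choose a resolution $\wt M\to M^G$ which is an isomorphism over $M$ and such that $D=\wt M\setminus M$ is a divisor. By \eqref{codim}, every component of $D$ has zero intersection with $\wh H^{2m-1}$. We scale the $L^2$ metric so that $\Omega$ represents $\wh H$ on $M$.

\begin{lemma}\label{mass}
For every smooth closed $(1,1)$-form $\theta$ on $\wt M$, the form $\theta\wedge\Omega^{2m-1}$ is integrable on $M$, with integral $[\theta]\cdot\wh H^{2m-1}$.
\end{lemma}

\begin{proof}
The form $\Omega$ is the curvature of the Quillen metric on the determinant line bundle of class $\wh H$ \cite[\S6.5]{DK}. By \eqref{codim} and the Grauert-Remmert theorem, its plurisubharmonic local potentials extend to $\overline M$. So $\Omega$ extends to a closed positive current $\Theta$ on $\wt M$ in the class $\wh H$.

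The form $\sigma=\Omega_J+i\Omega_K$ is Mukai's symplectic form, and hence extends holomorphically to $\wt M$. Its class there is $\wh a$ with $a=[\omega_J+i\omega_K]$, since the two classes are of type $(2,0)$ and agree on $M$. On any hyperk\"ahler manifold
\[
4^m\,\Omega^{2m}=\tbinom{2m}{m}(\sigma\bar\sigma)^m ,
\]
and \eqref{fuj} gives the same relation between the corresponding classes on $\wt M$. So the non-pluripolar Monge-Amp\`ere measure of $\Theta$ has smooth density and total mass $\wh H^{2m}$.

A closed positive current in a big class, whose Monge-Amp\`ere measure has full mass and bounded density, has minimal singularities \cite[Theorems A and B]{BEGZ}. As $\wh H$ is semiample, $\Theta$ has locally bounded potentials. Its Bedford-Taylor power $\Theta^{2m-1}$ thus represents $\wh H^{2m-1}$ and has no mass on $D$.
\end{proof}

\subsection{Growth of the $L^2$ metric}
Call a function on a variety \emph{moderate} if it is bounded above by a locally bounded semialgebraic function. Let $s_D$ be the section defining $D$, normed by a smooth metric. By the \L ojasiewicz inequality, a moderate function on $M$ is at most a constant times a negative power of $|s_D|$.

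The next proof follows orthonormal sections through an Uhlenbeck limit, an idea used in \cite{Li,GSTW} to compare compactifications.

\begin{lemma}\label{growth}
Consider a tensor product of transforms of polystable bundles of relative degree zero, of their duals, and of a hermitian line bundle on $\wt M$. Every algebraic section of it over $M$ has moderate norm.
\end{lemma}

\begin{proof}
We may work on the members of a finite affine \'etale cover of $M$. Let $S$ be one of them, carrying a universal family $(E_z)_{z\in S}$. It is enough to treat a section of one factor, and by Serre duality a dual factor is a transform for the family $E_z^*$. So we consider a section of $\wh F$.

Choose an exact sequence of bundles $0\to F\to\cO(n_0H)^{\oplus a}\to F''\to0$ with $H^1(E(n_0H))=0$ for all $E\in M$. The connecting map $H^0(E\otimes F'')\to H^1(E\otimes F)$ is surjective. It is given by multiplication by a fixed $(0,1)$-form, so it is uniformly bounded. Embedding $F''$ as a subbundle of a sum of copies of $\cO(nH)$, we are reduced to the following claim: for large $n$, an algebraic basis $b(z)$ of $H^0(E_z(nH))$ has moderate $L^2$ norm.

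Let $N=h^0(E(nH))$ and $\mathcal D=\det(E(nH))$. A basis $b$ of $H^0(E(nH))$ defines a Gieseker point
\[
T(E,b)\in\Hom\big(\Lambda^r\C^N,H^0(\mathcal D)\big).
\]
Let $Z$ be the affine variety of those $T$ whose value at each point of $X$ is decomposable. If $T\in Z$ has finitely many zeros, it maps their complement to a Grassmannian, and the pullback of the universal quotient extends to a bundle $E_T$ on $X$. Let $Z^\circ$ be the set of such $T$ for which $E_T$ is $\mu$-semistable and $\C^N\to H^0(E_T)$ is injective. It is open in $Z$. For semistability this is seen by restricting to a general curve of large degree which avoids the zeros of $T$.

\emph{The points $T(E,b)$, with $E\in M$ and $b$ orthonormal, form a relatively compact subset of $Z^\circ$.} Take a sequence $(E_j,b_j)$. By Uhlenbeck compactness, a subsequence of the $E_j$ converges away from a finite set to a polystable bundle $E_\infty$ with the same determinant. The $b_j$ are uniformly bounded by the mean value inequality, so we may assume that they converge to $N$ orthonormal holomorphic sections of $E_\infty(nH)$. The possible $E_\infty$ form a bounded family, with $0\le c_2(E)-c_2(E_\infty)\le l$ for some fixed $l$. Take $n$ so large that every $E_\infty(nH)$ has no higher cohomology and its sections map onto the sum of the fibres at any $l+1$ points. The limit sections span a subspace of codimension at most $l$. Hence they generate $E_\infty(nH)$ outside at most $l$ points, and the limit of $T(E_j,b_j)$ lies in $Z^\circ$.

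Choose a compact semialgebraic set $Z_1\subset Z^\circ$ containing all these points, and put
\[
P=\{(z,g)\in S\times\GL_N:\ T(E_z,b(z)g)\in Z_1\}.
\]
\emph{The projection $P\to S$ is proper.} Let $(z_j,g_j)\in P$ with $z_j\to z$. We may assume that the Gieseker points tend to $T\in Z_1$ and that $g_j/\|g_j\|\to g\ne0$. Away from the zeros of $T$, the sections $b(z)g$ satisfy the linear relations which define the fibres of $E_T$. They therefore induce a nonzero map $E_T\to E_z(nH)$. The source is semistable, the target is stable, and they have the same rank and determinant, so this map is an isomorphism. Hence $g$ is invertible. Since
\[
T(E_{z_j},b(z_j)g_j)=\|g_j\|^r\,T\big(E_{z_j},b(z_j)g_j/\|g_j\|\big),
\]
the norms $\|g_j\|$ have a finite positive limit, and $g_j$ converges in $\GL_N$.

It follows that $\max\{\|g^{-1}\|:(z,g)\in P\}$ is a locally bounded semialgebraic function of $z$. It bounds the norm of $b(z)$, since $b(z)g$ is orthonormal for some $(z,g)\in P$.
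\end{proof}

\subsection{Polystability of the Fourier-Mukai transform}
We can now run the Chern-Weil argument on the noncompact manifold $M$ (compare \cite{Si}).

\begin{proposition}\label{cw}
Let $V$ be the transform of a polystable bundle of relative degree zero, or its dual. Every saturated subsheaf $G\subset V$ has $\deg G\le0$. If equality holds, $G$ is a parallel subbundle.
\end{proposition}

\begin{proof}
Extend $(\det G)^{\otimes r}$ to a hermitian line bundle $L$ on $\wt M$. Let $\theta_L$, $\theta_D$ be the Chern forms of $L$ and $\cO(D)$. The inclusion of $G$ gives a section $s$ of $(\Lambda^{\rk G}V)^{\otimes r}\otimes L^{-1}$ over $M$. By Lemma \ref{growth}, for large $a$ the function
\[
h=\log|s|^2+a\log|s_D|^2
\]
tends to $-\infty$ along $D$. It also does so at the zeros of $s$. Elsewhere $G$ is a subbundle, with second fundamental form $\mathrm{II}$, and Proposition \ref{inst} gives
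\[
dd^ch\wedge\Omega^{2m-1}=c\,|\mathrm{II}|^2\,\Omega^{2m}+(\theta_L-a\theta_D)\wedge\Omega^{2m-1}
\]
with a constant $c>0$. For a regular value $-t$ of $h$, the integral of the left side over the compact set $\{h\ge-t\}$ is nonpositive, by Stokes' theorem. Letting $t\to\infty$ and using Lemma \ref{mass}, we obtain
\[
c\int_M|\mathrm{II}|^2\,\Omega^{2m}+r\deg G\le0 .
\]
If $\deg G=0$, the orthogonal projection onto $G$ is parallel outside a set of codimension two. It is then holomorphic, and extends to a parallel projection on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Applied to $\wh F$ and its dual, Proposition \ref{cw} gives $\deg\wh F=0$. Decompose $\wh F$ into irreducible parallel subbundles. They are holomorphic summands, hence algebraic. Their degrees are nonpositive and add up to zero, so all vanish. Each summand is stable by the case of equality in Proposition \ref{cw}.
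\end{proof}

The graph of a homomorphism $\wh F\to\wh F'$ is a subbundle of degree zero of $\wh F\oplus\wh F'$. Hence:

\begin{proposition}\label{par}
If $F$, $F'$ are polystable of relative degree zero, every holomorphic homomorphism $\wh F\to\wh F'$ is parallel. \qed
\end{proposition}

\section{Change of polarization. Passage to an elliptic surface}

From now on $F$ and $F'$ are as in Theorem \ref{t2}. Let $\Xi\subset\NS(X)_\Q$ be the span of $c_1(F^*)-\rk(F)B$ and $c_1(F'^*)-\rk(F')B$. It is orthogonal to $H$, and so negative definite.

\subsection{Change of polarization}
Let $H'\in\Xi^\perp$ be a rational ample class sufficiently close to $H$. Then $F$ and $F'$ remain stable of relative degree zero. Moreover $M_H$ is a dense open subset of $M_{H'}$, and the bundles in $M_{H'}$ are $\mu_H$-semistable.

\begin{lemma}\label{ext}
Every homomorphism $\varphi\colon\wh F\to\wh F'$ over $M_H$ extends to $M_{H'}$.
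\end{lemma}

\begin{proof}
It suffices to extend $\varphi$ across a general point $E$ of a prime divisor $Z\subset M_{H'}\setminus M_H$. The bundle $E$ is an iterated extension of distinct members $E_i$ of the collection (i), with classes $v_i$ and multiplicities $n_i$. Mukai's form has rank $2m-2$ on $Z$. Being a trace, it is additive in filtered families, so it is locally pulled back from the product of the moduli spaces of the $E_i$. Together with Lemma \ref{dim} this gives
\[
m-1\le\sum p(v_i)\le\sum n_i\,p(v_i)\le m-1 .
\]
Hence $n_i=1$ whenever $E_i$ is not rigid. Such an $E_i$ varies along $Z$, so we may assume that it is neither $F^*$ nor $F'^*$.

The iterated extensions of members of (i) are the semistable objects of one phase for a Bridgeland stability condition \cite{Hu}, and their stack has a good moduli space \cite{AHH}. By \cite[\S5]{Da}, \'etale locally on this space near $\bigoplus E_i^{n_i}$, the stack is $[\mathcal R/G]$. Here $G=\prod\GL_{n_i}$, and $\mathcal R$ is the scheme of representations of dimension $n=(n_i)$ of the preprojective algebra of the Ext-quiver. This quiver has $p(v_i)$ loops at $i$ and $(v_i,v_j)$ edges between $i$ and $j$. Simple representations correspond to points of $M_H$, and they exist because $E$ lies in the closure of $M_H$.

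The loops occur at vertices with $n_i=1$, so $\mathcal R=\mathcal R_0\times\C^{2m-2}$, where $\mathcal R_0$ belongs to the quiver without loops. For that quiver $p(n)=1$. Since it has simple representations of dimension $n$, it is an extended Dynkin quiver and $n$ is its minimal imaginary root \cite[Theorem 1.2]{CB}. In particular $(v,v_i)=0$ for rigid $E_i$. As $\wh F$ and $\wh F'$ have positive rank, no $E_i$ is $F^*$ or $F'^*$. Thus $\wh F$ extends to a $G$-equivariant bundle near $0\in\mathcal R$. On a saturated neighbourhood it is trivial, with fibre $\bigoplus H^1(E_i\otimes F)\otimes\C^{n_i}$, and the same holds for $F'$. So $\varphi$ is a collection of equivariant holomorphic maps from the simple locus to the spaces $\Hom(\C^{n_i},\C^{n_j})$.

We now use the McKay correspondence \cite{CBH}. The $\C^{n_i}$ are the irreducible representations of a finite group $\Gamma\subset\mathrm{SL}_2$. There is a $\Gamma$-equivariant map $\C^2\to\mathcal R_0$ which identifies $\C^2/\Gamma$ with the affine quotient of $\mathcal R_0$, and the nonzero orbits with the classes of simple representations. Every $\Gamma$-equivariant polynomial map $\C^2\to\Hom(\C^{n_i},\C^{n_j})$ is a combination of paths, and so is the restriction of a $G$-equivariant polynomial map on $\mathcal R_0$.

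Restrict $\varphi$ to $(\C^2\setminus0)\times\C^{2m-2}$ near the origin. By Hartogs' theorem it extends, so it is a combination of equivariant polynomial maps with invariant holomorphic coefficients. The same combination extends $\varphi$ to a saturated neighbourhood of $0$ in $\mathcal R$, and hence across $E$.
\end{proof}

Let $\kappa$ be the largest of the numbers $(\rk)^2\Delta$ for $E\in M$, $F$ and $F'$, where $\Delta=2(\rk)c_2-(\rk-1)c_1^2$. Note that $\Delta(E)=v^2+2r^2$, so $\kappa\ge2$. The walls defined by classes of square at least $-\kappa$ are locally finite in the ample cone. By Lemma \ref{ext}, in proving Theorem \ref{t2} we may therefore assume that
\begin{equation}\label{gen}
\text{every $\eta\in\NS(X)$ with $\eta\cdot H=0$ and $\eta^2\ge-\kappa$ lies in $\Xi$.}
\end{equation}

\subsection{Choice of the complex structure}
Let $W\subset H^2(X,\R)$ be the span of the three K\"ahler classes. A nonzero isotropic class $f\in H^2(X,\Z)$ has nonzero orthogonal projection $\omega$ to $W$. Let $X'$ be the surface $X$ with the compatible complex structure for which $\omega$ is a K\"ahler class. Then $f\in\NS(X')$. The surface $X'$ need not be projective.

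\begin{lemma}\label{lat}
There are isotropic classes $f,e'\in H^2(X,\Z)\cap\Xi^\perp$, with $f\cdot e'=1$, $f\cdot B\in\Z$ and $e'\cdot B=0$, such that
\begin{equation}\label{star}
\zeta\in\NS(X'),\quad\zeta^2\ge-\kappa,\quad(\zeta\cdot f)(\zeta\cdot\omega)\le0\quad\Longrightarrow\quad\zeta\in\Xi+\Q f .
\end{equation}
\end{lemma}

\begin{proof}
Choose an integral class $\tau\perp\NS(X)$ with $\tau^2\neq0$. The integral classes in the span of $H,B,\Xi,\tau$ form a nondegenerate lattice of rank at most $5$. Its orthogonal complement is indefinite of rank at least $17$, and has a discriminant group with at most $5$ generators. So it contains a hyperbolic plane $U$ with standard basis $e,e'$ \cite[Corollary 1.13.5]{Ni}. For an integral class $y$ orthogonal to $U$, $\Xi$ and $\tau$, put
\[
x=r(\tau+y),\qquad f=e+x-\tfrac12x^2e' .
\]
All the conditions other than \eqref{star} hold, and $a=f\cdot\tau=r\tau^2$ does not depend on $y$.

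For $\eta\in\NS(X)\setminus\Xi$, the polynomial $y\mapsto f\cdot\eta$ is not constant. Indeed, otherwise $\eta\cdot e'=0$ and $\eta\in U_\Q+\Xi+\Q\tau$. Since $\eta\perp\tau$, we would get $\eta\in\Q e'+\Xi$, and $e'$ would be an isotropic algebraic class orthogonal to $H$, which is impossible. We can therefore choose $y$ so that $f\cdot H\ne0$ and so that $|f\cdot\eta|>\kappa a^2$ for the finitely many $\eta\in(\NS(X)\cap H^\perp)\setminus\Xi$ with $\eta^2\ge-\kappa a^2$.

Let $\zeta$ be as in \eqref{star}. Its projection to $W$ is $t\omega$ for some $t$, so $\zeta=tf+\eta_0$ with $\eta_0\perp W$. Pairing with $H$ shows that $t$ is rational, so $\eta_0\in\NS(X)_\Q\cap H^\perp$. Pairing with $\tau$ then shows that $ta\in\Z$, so $\eta=a\eta_0$ is integral. By hypothesis, both terms of $\zeta^2=\eta_0^2+2t\,f\cdot\eta_0$ are nonpositive. Hence $\eta^2\ge-\kappa a^2$ and $|ta|\,|f\cdot\eta|\le\kappa a^2$. If $t\neq0$, the choice of $y$ gives $\eta\in\Xi$. If $t=0$, use \eqref{gen}.
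\end{proof}

Pairing with $e'$ shows that
\begin{equation}\label{int}
\big(H^2(X,\Z)+\Z B\big)\cap(\Xi+\Q f)\subset\Xi+\Z f .
\end{equation}
Since $H$ is ample, $\Xi$ contains no integral class of square $-2$. By \eqref{int}, neither does $\Xi+\Q f$. It follows from \eqref{star} that $\omega_t=\omega+tf$ is a K\"ahler class for all $t\ge0$ and that no $(-2)$-curve is orthogonal to $f$. Thus $f$ is the fibre class of an elliptic fibration $X'\to\mathbb P^1$ with integral fibres (see \cite[Chapters 2, 8 and 17]{K3}).

Let $\alpha\in H^2(X',\cO^*)$ be the class defined by $B$. The connections on $E\in M$, $F^*$ and $F'^*$ make them $\mu_\omega$-stable $\alpha$-twisted bundles on $X'$, as in \cite{PT}. We write the Mukai vector of an $\alpha$-twisted sheaf as $(\rho,\zeta,s)$, normalized so that for these bundles it is $e^{-B}$ times the original one. Then $\zeta$ is a $(1,1)$-class in $H^2(X,\Z)-\rho B$. By the twisted Hitchin-Kobayashi correspondence \cite{Pe}, the manifold $M$ with its new complex structure is the moduli space of $\mu_\omega$-stable twisted bundles with Mukai vector
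\[
v_0=(r,0,s_0),\qquad s_0=-v^2/2r .
\]
The fibre of $\wh F$ at $E$ is $\Ext^1_{X'}(F^*,E)$.

For twisted bundles with the invariants of $E$, $F^*$ or $F'^*$, \emph{stability with respect to $\omega_t$ does not depend on $t\ge0$}. Otherwise the Bogomolov inequality would give, as in \cite[Theorem 4.C.3]{HL}, a class $\zeta\in\NS(X')$ with $\zeta^2\ge-\kappa$ which is orthogonal to one $\omega_t$ but not to all. This contradicts \eqref{star}.

\subsection{Spectral data}
We use the relative Fourier-Mukai transform \cite{Br} in its twisted analytic form \cite{DP}. Over a small disc in $\mathbb P^1$ the fibration has a section. Since $f\cdot B\in\Z$, there is also a trivialization of $\alpha$ which preserves degrees on the fibres. The compactified Jacobians over these discs glue to an elliptic K3 surface $Y$, and their Poincar\'e sheaves glue up to a class $\beta\in H^2(Y,\cO^*)$, which need not be torsion. They define a functor
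\[
\Psi\colon D^b(Y,\beta)\to D^b(X',\alpha).
\]
It is an equivalence, since this is so over each disc. Let $\Phi$ be its inverse. The objects $P_y=\Psi(\cO_y)$ and $Q_x=\Phi(\cO_x[-1])$ are torsion-free sheaves of rank one on fibres, and $P_y$ has Mukai vector $(0,f,0)$. Sheaves on $Y$ are $\beta$-twisted unless we say otherwise, and the support of a one-dimensional sheaf is counted with multiplicities.

For a complex $L$ on $Y$ supported in dimension at most one, we have $\zeta(\Psi L)\cdot f=0$. So the number
\[
d(L)=\frac{\zeta(\Psi L)\cdot\omega_t}{f\cdot\omega}
\]
does not depend on $t$. It is additive, with $d(\cO_y)=1$ and $d(Q_x)=0$. Call a pure one-dimensional sheaf $L$ \emph{$d$-stable} if $d(L)=0$ and all its nonzero proper subsheaves have $d<0$. The $Q_x$ are $d$-stable. Between nonisomorphic $d$-stable sheaves, $\Hom$ and $\Ext^2$ vanish.

The following is a form of the spectral correspondence (compare \cite{JM,Y1}).

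\begin{proposition}\label{spec}
The objects $A=\Phi(F^*)$ and $A'=\Phi(F'^*)$ are $d$-stable sheaves. There is a linear system $|C|$ on $Y$, with $C^2=2m-2$, such that $\Phi$ identifies $M$ with the space of $d$-stable sheaves with support in $|C|$.
\end{proposition}

\begin{proof}
Let $G$ be a torsion-free twisted sheaf on $X'$ which is semistable of degree zero on the general fibre. Then $\Hom(P_y,G)=0$ for all $y$, and $\RHom(P_y,G)=0$ for general $y$. So $\Phi G$ is locally a generically exact complex of bundles in degrees $-1,0$, that is, a pure one-dimensional sheaf.

Let $G$ be one of the bundles $E\in M$, $F^*$, $F'^*$. It is $\omega_t$-stable for all $t$, hence semistable on the general fibre, so $L=\Phi G$ is a sheaf with $d(L)=0$. Since $G$ is locally free, $\Hom(L,Q_x)=\Hom(Q_x,L)=0$ for all $x$.

Suppose that $L$ has a nonzero proper subsheaf $L_1$ with $d(L_1)\ge0$. Choose one whose support has the fewest components, counted with multiplicity. A nonzero map $L_1\to Q_x$ would have a kernel with $d\ge0$. It would therefore be injective, and then an isomorphism, which is impossible. So neither $L_1$ nor $L/L_1$ maps nontrivially to any $Q_x$, which means that their images under $\Psi$ are sheaves. Then $\Psi L_1$ is a subsheaf of $G$ of nonnegative degree, and by stability the quotient has finite length. But $\Phi$ sends sheaves of finite length to degree $-1$, so $L/L_1=0$. This contradiction shows that $L$ is $d$-stable. As $M$ is connected, the supports of the sheaves $\Phi E$ lie in a single linear system $|C|$, and $C^2=v_0^2$.

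Conversely, let $L$ be $d$-stable with support in $|C|$. It is not one of the $Q_x$, so $G=\Psi L$ is locally free. Pairing with $\cO_x$ and with $v_0$ shows that its Mukai vector is $(r,\zeta,s_0)$. Then $\zeta^2=\zeta\cdot f=d(L)=0$, whence $\zeta=0$. Since $G$ is orthogonal to the general $P_y$, it is semistable on the general fibre. A proper saturated subsheaf of fibre degree zero is sent by $\Phi$ to a proper subsheaf of $L$, so its degree is negative. The subsheaves of negative fibre degree all have negative $\omega_t$-degree once $t$ is large. So $G$ is stable for large $t$, and hence for $t=0$.
\end{proof}

The curve $C$ has degree $r>0$ on the fibres, so $Y$ is projective.

\section{Homomorphisms and stability of the transforms}

\subsection{Pencils of spectral curves}

\begin{lemma}\label{pencil}
{\rm(a)} The function $d$ is integer-valued on sheaves supported on a member of $|C|$.

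{\rm(b)} The system $|C|$ has no base points, and its general member is a smooth connected curve of genus $m$.

{\rm(c)} Let $\Pi=\{C_t\}$ be a general pencil in $|C|$, and let $t_0\in\Pi$. There is a holomorphic family $L_{u,z}$ of $d$-stable sheaves, with $(u,z)$ in a polydisc about $0$ in $\C\times\C^m$, with the following properties. The support of $L_{u,z}$ is $C_t$, where $t-t_0=u^q$ for some $q\ge1$. For each $u\ne0$, the $L_{u,z}$ fill an open subset of the Jacobian of $C_t$. The family can be chosen to avoid any given finite set of sheaves.
\end{lemma}

\begin{proof}
(a) Write a member of $|C|$ as a sum of integral curves $C_i$, with repetitions allowed. Choose a twisted line bundle $L_i$ on $C_i$, and let $(\rho_i,\zeta_i,s_i)$ be the Mukai vector of $\Psi L_i$. Intersecting with a fibre and with $C$ gives $\sum\rho_i=r$ and $\sum s_i=s_0$. If $C_i$ is a fibre, then $s_i=-1$ and $d(L_i)\in\Z$. Otherwise $\rho_i\ge1$, $\zeta_i^2\le0$ and $\zeta_i^2-2\rho_is_i=C_i^2\ge-2$. Summing over the components of the second kind, we get
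\[
\sum-\zeta_i^2/\rho_i\le2r-2s_0=\Delta(E)/r .
\]
Thus $(r\zeta_i)^2\ge-\kappa$. By \eqref{star} and \eqref{int} we have $\zeta_i\in\Xi+\Z f$, that is, $d(L_i)\in\Z$. The $L_i$ and the points generate the Grothendieck group of sheaves supported on the curve, so (a) follows.

(b) The universal curve over a small ball about $C_0\in|C|$ retracts onto $C_0$ and has $H^2(\cO)=0$. So $\beta$ is trivial on it, and it carries line bundles with arbitrary degrees on the components of $C_0$. By (a) we may choose the trivialization of $\beta$ so that $d=\chi$ on $C_0$. Hence $d$-stable sheaves on $C_0$, and their deformations, correspond to ordinary stable sheaves with $\chi=0$.

In particular there is such a stable sheaf with support in $|C|$, and Lemma \ref{dim} applies to the collection (ii). Every integral curve $C_i$ carries a member of (ii), and $\dim|C_i|=C_i^2/2+1$. If the general member of $|C|$ were a sum of two or more integral curves, we would get
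\[
m\le\dim|C|\le\sum\dim|C_i|<m .
\]
So the general member is integral. Then $\dim|C|=m$, and (b) follows from the theorems of Saint-Donat and Bertini \cite[Chapter 2]{K3}.

(c) Consider the projective moduli space of ordinary semistable sheaves with $\chi=0$ and support in $|C|$. By Lemma \ref{dim}, its strictly semistable locus has dimension at most $2m-2$. The curves over which this locus has dimension at least $m$ thus form a set of codimension at least two in $|C|$, which $\Pi$ avoids. Let $J\to\Pi$ be the normalization of the closure of the Jacobians of the smooth members. Its fibre over $t_0$ has pure dimension $m$, so a general point of this fibre is a stable sheaf. Near such a point $J$ is smooth and has coordinates $(u,z)$ with $t-t_0=u^q$.
\end{proof}

\subsection{Homomorphisms between the transforms}
For a sheaf $K$ on $Y$ we write $V_K(L)=\Ext^1(K,L)$. Thus $\wh F=V_A$ and $\wh F'=V_{A'}$.

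\begin{proof}[Proof of Theorem \ref{t2}]
Let $\varphi\colon\wh F\to\wh F'$ be a homomorphism. It is parallel by Proposition \ref{par}, so it is also holomorphic in the new complex structure. Choose a general pencil $\Pi$. Its base points avoid the support $S$ of $A\oplus A'$, so it defines a holomorphic map $\lambda$ from a neighbourhood of $S$ to $\Pi$. Put $\mathcal H=\lambda_*\mathcal Hom(A',A)$. Outside a finite set $\Sigma\subset\Pi$, the curve $C_t$ is smooth and meets $S$ in a finite set, and $\mathcal H$ is locally free with fibre $\Hom(A'|_{C_t},A|_{C_t})$.

\smallskip
\emph{Step 1. The map $\varphi$ comes from a meromorphic section $\psi$ of $\mathcal H$.} Let $t\notin\Sigma$. The whole Jacobian of $C_t$ lies in $M$, and on it $V_A(L)=\Ext^1_{C_t}(A|_{C_t},L)$. The contravariant functor $T\mapsto\Ext^1_{C_t}(T,\,\cdot\,)$, from sheaves of finite length on $C_t$ to bundles on the Jacobian, is fully faithful. Indeed, up to twisting by line bundles it is the composite of duality on $C_t$, direct image under an Abel-Jacobi embedding, and Mukai's equivalence for abelian varieties \cite{Mu}. So over $t$ the map $\varphi$ is induced by a unique $\psi_t\colon A'|_{C_t}\to A|_{C_t}$.

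Near any $t_0\in\Pi$, choose sections $\psi_j$ of $\mathcal H$ which form a basis for $t\ne t_0$, and write $\psi_t=\sum a_j(t)\psi_j$. On the family of Lemma \ref{pencil}(c), the $\psi_j$ induce holomorphic maps $\varphi_j\colon V_A\to V_{A'}$, and
\[
\varphi(u,z)=\sum a_j(t)\,\varphi_j(u,z)\qquad(u\neq0).
\]
For fixed $u\neq0$ the $\varphi_j(u,\cdot\,)$ are linearly independent, by full faithfulness and analytic continuation. Evaluating at finitely many values of $z$ and applying Cramer's rule, we see that the $a_j$ are meromorphic at $t_0$. We enlarge $\Sigma$ so that $\psi$ is holomorphic outside it.

\smallskip
\emph{Step 2. An extension of the graph of $\psi$.} Since $\psi$ is meromorphic, there are coherent subsheaves $K\subset A'\oplus A$ which agree with its graph over $\Pi\setminus\Sigma$. All of them have $d(K)\le0$, and by Lemma \ref{pencil}(a) these values differ by integers. Choose $K$ with $d(K)$ maximal, and put $K''=(A'\oplus A)/K$. We claim that $d(K)=0$.

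Fix $t_0\in\Sigma$. By maximality, the quotients of $K$ supported on $C_{t_0}$ have $d\ge0$, and the subsheaves of $K''$ supported on $C_{t_0}$ have $d\le0$. Let $L_1,\dots,L_n$ be distinct $d$-stable sheaves on $C_{t_0}$. If each receives a nonzero map from $K$, it follows that $K\to\bigoplus L_i$ is surjective. If each has a nonzero map to $K''$, then $\bigoplus L_i\to K''$ is injective. In both cases $n$ is bounded. So, with finitely many exceptions, a $d$-stable sheaf $L$ on $C_{t_0}$ has no nonzero maps to or from $A$, $A'$, $K$ and $K''$.

Take an arc $L_u=L_{u,0}$ as in Lemma \ref{pencil}(c) which avoids the exceptions. Near $u=0$ we have an exact sequence of vector bundles
\[
0\to V_{K''}\to V_{A'}\oplus V_A\to V_K\to0 .
\]
For $u\ne0$ the subbundle is the graph of $-\varphi$. Since $\varphi$ is holomorphic at $L_0$, this also holds for $u=0$. So $V_{A'}\to V_K$ is an isomorphism along the whole arc.

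Let $T$ be the cone of the projection $K\to A'$. It is the direct sum of complexes $T_t$ supported on $S\cap C_t$, for $t\in\Sigma$. We have shown that $\RHom(T_{t_0},L_u)=0$ for all small $u$.

\smallskip
\emph{Step 3. Proof that $d(K)=0$.} Let $N$ be any complex supported on $S\cap C_{t_0}$. Its support is disjoint from that of $L_u$ for $u\neq0$, so the relative Ext modules of $N$ and the family $L_u$ have finite length over $\C\{u\}$. Let $\epsilon(N)$ be the alternating sum of these lengths. It is additive in $N$.

Locally $L_u$ is the cokernel of a square matrix whose determinant is the equation of $C_t$. Since $S$ contains no base point, this gives $\epsilon(\cO_y)=q$. By Lemma \ref{pencil}(a), each integral curve in $S\cap C_{t_0}$ carries a line bundle $N$ with $d(N)=0$. It is $d$-stable, and we may assume that $L_0\not\simeq N$. As $\chi(N,L_0)=\chi(N,L_u)=0$, we get $\RHom(N,L_0)=0$ and $\epsilon(N)=0$.

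Therefore $\epsilon=qd$ on all complexes supported on $S\cap C_{t_0}$. By Step 2, $d(T_{t_0})=0$ for every $t_0\in\Sigma$, and so $d(K)=d(A')-d(T)=0$.

\smallskip
\emph{Step 4. Conclusion.} Since $d(K)=0$ and $A$, $A'$ are $d$-stable, $K$ is a direct sum of $d$-stable sheaves. The intersection number $C\cdot c_1(A')=\rk\wh F'$ is positive, so $A'$ is nonzero over $\Pi\setminus\Sigma$. Hence $K\to A'$ is nonzero and has a section. This gives a homomorphism $A'\to A$ which agrees with $\psi$ over $\Pi\setminus\Sigma$.

If $F\not\simeq F'$, their instanton connections are inequivalent, so $A\not\simeq A'$ and $\psi=0$. If $F=F'$, then $\psi$ is a scalar. Accordingly $\varphi$ is zero, or a scalar, at some point of $M$. Being parallel, it is so everywhere.
\end{proof}

\subsection{Stability of the Fourier-Mukai transform}

\begin{proof}[Proof of Theorem \ref{t3}]
The bundle $\wh F$ has positive rank. By Theorem \ref{t1} it is a direct sum of $\mu$-stable bundles, and by Theorem \ref{t2} its only endomorphisms are scalars, so there is just one summand. If $F'$ is another $\mu$-stable bundle of relative degree zero with $\wh F'\simeq\wh F$, then $\Hom(F,F')\neq0$ by Theorem \ref{t2}, and hence $F'\simeq F$.
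\end{proof}

\medskip
\noindent\textbf{Final remarks.}
When $M$ is compact and $m=1$, the class $\wh H$ is that of the Weil-Petersson metric, and Theorem \ref{t3} reduces to the stability theorems of \cite{BBH} and \cite{Hu}.

The results also have a gauge-theoretic reading. For the hyperk\"ahler metric of a polarized K3 surface, a nonzero Nahm transform \cite{BJ} of an irreducible instanton is an irreducible quaternionic instanton, whatever the dimension of the instanton moduli space which carries it. Inequivalent irreducible instantons with nonzero transforms have inequivalent transforms.

All the statements concern the class $\wh H$. We make no claim about other polarizations of the Gieseker compactification.

\end{document}
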